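\documentclass[12pt,oneside,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Euclidean number rings with no weighted norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted norm is a multiplicative function that agrees with the absolute norm at all but finitely many primes. We prove that only finitely many number fields of unit rank one are Euclidean for a weighted norm, and that the Euclidean domain $\Z[\frac{1+\sqrt{53}}{2}]$ is not. For function fields with two places at infinity and at least three constants, such a norm exists only in genus zero.

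The proof rests on finding badly approximable points with prescribed poles at any finite set of primes.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following notion, for the rings that occur in number theory.

\begin{definition}
A \emph{Euclidean norm} on a domain $R$ is a map $\varphi$ from $R-\{0\}$ onto a well-ordered set such that, whenever $b\neq 0$ and $b\nmid a$, some $q\in R$ satisfies $\varphi(a-qb)<\varphi(b)$. It is \emph{multiplicative} if its values lie in an ordered monoid and $\varphi(ab)=\varphi(a)\varphi(b)$. Here an \emph{ordered monoid} is a commutative monoid with a total order in which $x\leq y$ implies $xz\leq yz$.
\end{definition}

Dastrup and Nielsen \cite{DN}, strengthening a result of Conidis, Nielsen, and Tombs \cite{CNT}, constructed a Euclidean domain with no multiplicative Euclidean norm. Their ring is built for the purpose, from infinitely many indeterminates. Rings of integers, on the other hand, come with a multiplicative function, the absolute norm. For them the practical question is whether this function can be repaired when it fails to be Euclidean.

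Let $K$ be a global field. If $K$ is a number field, let $A$ be its ring of integers. If $K$ is a function field, let $A$ be the ring of functions regular outside a finite nonempty set of places. A \emph{prime} of $A$ is a nonzero prime ideal. Put $N(\p)=|A/\p|$ and $N(a)=|A/aA|$, and extend $N$ multiplicatively to $K$, with $N(0)=0$.

\begin{definition}\label{Def:Weighted}
Let $M$ be an ordered monoid containing the positive integers as an ordered submonoid; the main example is $\R_{>0}$. Choose a weight $\varphi(\p)\in M$ for each prime $\p$, and put $\varphi(a)=\prod_{\p}\varphi(\p)^{v_{\p}(a)}$ for $a\in A-\{0\}$. We say that $\varphi$ \emph{raises} $\p$ if $\varphi(\p)>N(\p)$, and \emph{lowers} $\p$ if $\varphi(\p)<N(\p)$. If only finitely many primes are raised or lowered, then $\varphi$ is a \emph{weighted norm}.
\end{definition}

Weighted norms go back to Lenstra \cite{Len74}, and Bedocchi \cite{Bed} studied one for $\Z[\sqrt{14}]$. Clark \cite{Cla} gave the first quadratic field that is Euclidean but not norm-Euclidean, namely $\Q(\sqrt{69})$, by raising the prime above $23$. Cavallar and Lemmermeyer \cite{CL} studied such norms systematically, with further examples among cubic fields; see also the survey \cite{Lem}.

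There are many rings on which one could try this method. All real quadratic rings of class number one are Euclidean, with at most two exceptions \cite{Nar}, and a recent preprint of Grobner \cite{Gro} removes the exceptions. Only sixteen of them are norm-Euclidean.

If infinitely many weights may be changed, then a repair is possible, and the changes can be as rare as one likes. Call a prime $\p$ \emph{primitive} if every nonzero class modulo $\p$ contains a unit, and consider this condition:
\begin{itemize}
\item[(W)] For all but finitely many primes $\p$, each nonzero class modulo $\p$ contains either a unit or generators of infinitely many primitive primes.
\end{itemize}
When $A$ is a PID with infinitely many units, (W) holds under the generalized Riemann hypothesis for number fields, and unconditionally for function fields; see \cite{Wei} and \cite[Sections 3, 4, and 9]{Len77}. The next proposition is a rearrangement of Weinberger's argument. We use it only for comparison.

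\begin{prop}\label{Prop:Sparse}
Let $A$ be a PID satisfying \textup{(W)}, and let $G\colon\N\to\N$ be nondecreasing and unbounded. Then $A$ has a real-valued multiplicative Euclidean norm that, for every $X$, changes the weights of at most $G(X)$ primes of norm at most $X$.
\end{prop}
\begin{proof}
Enumerate the coprime pairs $(a,b)$ with $b$ a nonzero nonunit. By Dirichlet's theorem, choose for the $i$th pair a prime element $\pi_i\equiv a\pmod b$ with $G(N(\pi_i))\geq i$, avoiding the primes excepted in (W). Take $\pi_i$ primitive whenever $b$ is a prime not excepted in (W) and $a$ is not congruent to a unit. Give $\pi_i$ the weight $2^{1/2}$ if it is primitive and $2^{3/4}$ if it is not, and leave the other weights unchanged. The resulting function $\varphi$ has discrete image in $\R_{\geq 1}$.

By multiplicativity we need only divide coprime pairs. If $\varphi(b)\geq 2$, the chosen prime is a suitable remainder. Otherwise $b$ is associate to some $\pi_j$. Then either $a$ is congruent to a unit, or $b$ has weight $2^{3/4}$ and the chosen prime has weight $2^{1/2}$.
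\end{proof}

Can the set of changed primes always be taken finite, as in Clark's example? In unit rank one, meaning for real quadratic, complex cubic, and totally complex quartic fields, we show that it almost never can.

\begin{thm}\label{Thm:Main}
The following hold.
\begin{itemize}
\item[\textup{(1)}] Only finitely many number fields of unit rank one have a ring of integers that is Euclidean for a weighted norm. Any real quadratic field among them has discriminant at most $288^2$.
\item[\textup{(2)}] The ring $\Z[\frac{1+\sqrt{53}}{2}]$ is a Euclidean domain, but it is not Euclidean for any weighted norm.
\end{itemize}
\end{thm}

The discriminant $53$ is the smallest for which a real quadratic PID fails to be norm-Euclidean, so the method fails at its first opportunity. For function fields there is an exact answer.

\begin{thm}\label{Thm:Function}
Let $K$ be a function field with constant field $\F_q$, where $q\geq 3$. Let $A$ be the ring of functions regular outside two places, and assume that $A$ is a PID. Then $A$ is Euclidean for a weighted norm if and only if $K$ has genus zero.
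\end{thm}

Every ring in Theorem \ref{Thm:Function} is Euclidean \cite{Que,Len77}. For each odd prime $p$ we may take an elliptic curve with exactly $p$ points over $\F_p$ and remove two of them. This gives infinitely many finitely generated Euclidean domains on which the absolute norm can be repaired at an arbitrarily sparse set of primes, but at no finite set.

For the absolute norm itself, the finiteness in Theorem \ref{Thm:Main} is Davenport's theorem \cite{Dav}, reproved by Cassels \cite{Cas}, and the function field analogue goes back to Armitage \cite{Arm}. Those proofs find a fraction $a/b$ at which division fails. This says nothing about weighted norms, because one such fraction is disposed of by raising a prime factor of $b$. We need a fraction whose denominator avoids every raised prime and contains every lowered prime, with no loss in Davenport's constant as these sets grow. Theorem \ref{Thm:Poles} supplies it, and is the main new ingredient.

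Section \ref{Section:Poles} proves that theorem, and Section \ref{Section:Main} deduces Theorem \ref{Thm:Main}. Function fields are treated in Section \ref{Section:Function}. In Section \ref{Section:Growth} we show that lowering a weight never helps, and we extend the main result to norms that are not multiplicative. We do not determine the finite list in Theorem \ref{Thm:Main}, and the cases of $\Z[\sqrt{14}]$ and of higher unit rank are not settled here.

Throughout, we write
\[
m(x):=\inf_{\gamma\in A}N(x-\gamma)\quad (x\in K),\qquad\quad \Phi_{\ell}(v):=1+v+\cdots+v^{\ell-1}.
\]
Note that $m(x)$ is unchanged when $x$ is translated by an element of $A$ or multiplied by a unit.

\section{Badly approximable points and their poles}\label{Section:Poles}

In this section $K$ is a number field of unit rank one and discriminant $D$. Write $V:=K\otimes\R=K_1\times K_2$, where $K_i$ has degree $d_i$ over $\R$ and $1\leq d_1\leq d_2\leq 2$. For $z\in V$, let $|z|_i$ be the usual modulus of the $i$th coordinate, and put
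\[
\|z\|:=\max(|z|_1,|z|_2),\qquad N(z):=|z|_1^{d_1}|z|_2^{d_2}.
\]
The ring $A$ is a lattice in $V$. We call a unit $\varepsilon$ \emph{expanding} if $|\varepsilon|_1>1$, in which case $|\varepsilon|_2<1$.

The usual Euclidean minimum is the supremum of $m(x)$. We need a version that ignores finitely many classes.

\begin{definition}
Let $L(K)$ be the supremum of the numbers $t$ such that $m(x)\geq t$ for infinitely many classes $x\in K/A$.
\end{definition}

The first two lemmas are standard in substance. The first is Anosov's closing lemma for a toral automorphism. The idea of closing up an orbit to get a point of $K$ appears already in \cite{BSD}.

\begin{lemma}\label{Lemma:Closing}
For each expanding unit $\varepsilon$ there is a constant $C$ with the following property. Let $(z_j)_{j\in\Z}$ in $V$ and $(\delta_j)_{j\in\Z}$ in $A$ be sequences of period $n$ with $\|\varepsilon z_j-\delta_j-z_{j+1}\|\leq\eta$ for all $j$. Put
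\[
x:=\frac{1}{\varepsilon^n-1}\sum_{j=0}^{n-1}\varepsilon^{n-1-j}\delta_j\in K.
\]
Then $\varepsilon^jx$ is within $C\eta$ of $z_j+A$ for every $j\in\Z$.
\end{lemma}
\begin{proof}
Define $(x_j)_{j\in\Z}$ by $x_0=x$ and $x_{j+1}=\varepsilon x_j-\delta_j$. This sequence has period $n$, and $x_j\equiv\varepsilon^jx\pmod A$. The differences $w_j:=z_j-x_j$ satisfy $\|\varepsilon w_j-w_{j+1}\|\leq\eta$. With $W_i:=\max_j|w_j|_i$ we get
\[
|\varepsilon|_1W_1\leq W_1+\eta,\qquad W_2\leq|\varepsilon|_2W_2+\eta,
\]
and both $W_i$ are at most a constant times $\eta$.
\end{proof}

\begin{lemma}\label{Lemma:Stability}
Let $\varepsilon$ be an expanding unit, and let $t_0>t>0$. There exists $\eta>0$ such that $m(x)\geq t$ whenever $x\in K$ and each $\varepsilon^jx$, for $j\in\Z$, is within $\eta$ of some $z\in K$ with $m(z)\geq t_0$.
\end{lemma}
\begin{proof}
There is a constant $B$ such that every $y\in K$ with $N(y)<t$ has $\|\varepsilon^jy\|\leq B$ for some $j$. Indeed, for $y\neq0$ we can choose $j$ so that the ratio of the two moduli lies between $1$ and $|\varepsilon|_1/|\varepsilon|_2$. By uniform continuity, fix $\eta$ so that $|N(w)-N(w')|<t_0-t$ whenever $\|w\|\leq B$ and $\|w-w'\|\leq\eta$.

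Suppose that $N(x-\gamma)<t$ with $\gamma\in A$. Take $j$ with $\|\varepsilon^j(x-\gamma)\|\leq B$, and take $z$ as in the statement for this $j$. Then $N(z-\varepsilon^j\gamma)<t_0$, contrary to $m(z)\geq t_0$.
\end{proof}

Call $K$ a \emph{CM field} if it is quartic with a real quadratic subfield. If $K$ is not a CM field, then its proper subfields have finite unit groups, so $K=\Q(u)$ for every unit $u$ of infinite order.

We now show that, once there are infinitely many badly approximable classes, their poles can be prescribed at an arbitrarily small cost. We splice together two nearby periodic orbits in every possible pattern, and then choose the pattern by solving a congruence.

\begin{thm}\label{Thm:Poles}
Assume that $K$ is not a CM field. Let $0<t<L(K)$ and $\xi\in K$. There is a unit $v$ of infinite order such that, for every sufficiently large integer $\ell$, the set
\[
\xi+\Phi_{\ell}(v)^{-1}A
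\]
contains an element $x$ with $m(x)\geq t$.
\end{thm}
\begin{proof}
Fix an expanding unit $\varepsilon$ and a number $t_0$ with $t<t_0<L(K)$. Let $C$ and $\eta$ be given by Lemmas \ref{Lemma:Closing} and \ref{Lemma:Stability}. Since $V/A$ is compact, there are $y\neq y'$ in $K$ with
\[
m(y)\geq t_0,\qquad m(y')\geq t_0,\qquad \|y-y'\|\leq\eta/C.
\]
Choose $k\geq1$ so that $u:=\varepsilon^k$ satisfies $(u-1)y\in A$ and $(u-1)y'\in A$. Put $\delta:=(u-1)(y'-y)$, which is a nonzero element of $A$.
\medskip

\emph{Step 1}: For each $n\geq1$ and each $I\subseteq\{0,\ldots,n-1\}$, we claim that
\begin{equation}\label{Eq:Splice}
x_I:=y+\frac{\delta}{u^n-1}\sum_{i\in I}u^i\quad\text{satisfies}\quad m(x_I)\geq t.
\end{equation}
For $0\leq i<n$, put $y_i:=y'$ if $n-1-i\in I$, and put $y_i:=y$ otherwise. Extend this sequence with period $n$. For $i\in\Z$ and $0\leq j<k$, set
\[
z_{ik+j}:=\varepsilon^jy_i,\qquad
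\delta_{ik+j}:=\begin{cases}0&\text{if } j<k-1,\\ (u-1)y_i&\text{if } j=k-1.\end{cases}
\]
Each error $\varepsilon z_s-\delta_s-z_{s+1}$ is $0$ or $\pm(y-y')$. The point given by Lemma \ref{Lemma:Closing}, with period $nk$, is
\[
\frac{u-1}{u^n-1}\sum_{i=0}^{n-1}u^{n-1-i}y_i=x_I.
\]
So every $\varepsilon^sx_I$ is within $\eta$ of $z_s+A$. Since $m(z_s)\geq t_0$, Lemma \ref{Lemma:Stability} proves the claim.
\medskip

\emph{Step 2}: We choose $I$. As $K=\Q(u)$, there is an integer $h\geq1$ with $h(\xi-y)/\delta\in\Z[u]$. The element $u$ is a unit of $\Z[u]$, so some power $v:=u^e$, with $e\geq1$, satisfies $v-1\in h\Z[u]$.

Let $B$ be the finite ring $\Z[u]/(v-1)$. Let $\ell\geq|B|$, and put $n:=e\ell$. Every element of $B$ has the form $\sum_{i<e}c_iu^i$ with $0\leq c_i<|B|$. Since $u^e=1$ in $B$, we may replace $c_iu^i$ by $\sum_{j<c_i}u^{i+ej}$. Hence every element of $B$ is a sum of distinct powers $u^i$ with $0\leq i<n$.

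The element $\tau:=(v^{\ell}-1)(\xi-y)/\delta$ lies in $\Z[u]$, by the choice of $h$ and $v$. We can therefore choose $I$ with $\sum_{i\in I}u^i-\tau\in(v-1)\Z[u]$. Then
\[
x_I-\xi=\frac{\delta}{v^{\ell}-1}\Bigl(\sum_{i\in I}u^i-\tau\Bigr)\in\frac{v-1}{v^{\ell}-1}A=\Phi_{\ell}(v)^{-1}A.
\]
Together with \eqref{Eq:Splice}, this proves the theorem.
\end{proof}

To apply this, we need Davenport's bound for infinitely many classes rather than for one. We follow the method of Cassels \cite{Cas}, which uses a lacunary sequence in the dual lattice, but we leave a binary choice at each stage. The constants have not been optimized.

\begin{prop}\label{Prop:Davenport}
We have $L(K)\geq (48d_1)^{-d_1}(6d_2)^{-d_2}\sqrt{|D|}$. In particular, $L(K)\geq\sqrt D/288$ when $K$ is real quadratic.
\end{prop}
\begin{proof}
Let $A^{\vee}$ be the inverse different. By Minkowski's theorem, if $r_1^{d_1}r_2^{d_2}=|D|^{-1/2}$, then some nonzero $\beta\in A^{\vee}$ has $|\beta|_1\leq r_1$ and $|\beta|_2\leq r_2$. So for any nonzero $\beta_{j+1}\in A^{\vee}$, we can find a nonzero $\beta_j\in A^{\vee}$ with
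\begin{equation}\label{Eq:Lacunary}
8|\beta_j|_1\leq|\beta_{j+1}|_1,\qquad |\beta_{j+1}|_1^{d_1}\,|\beta_j|_2^{d_2}\leq 8^{d_1}|D|^{-1/2}.
\end{equation}
Iterate this downward. The terms have bounded norm, so two of them are associate. Conditions \eqref{Eq:Lacunary} are preserved when both terms are multiplied by the same unit. Repeating the segment between two associate terms, we get a sequence $(\beta_j)_{j\in\Z}$ that satisfies \eqref{Eq:Lacunary} and has $\beta_{j+s}=u\beta_j$, for some $s\geq1$ and some expanding unit $u$.

Let $J_0:=[\frac13,\frac{10}{21}]$ and $J_1:=[\frac{11}{21},\frac23]$, viewed as arcs of length $\frac17$ in $\R/\Z$. Fix $0<\theta<\frac1{42}$. Let $\omega\in\{0,1\}^{\Z}$ be periodic, say with period $sk$. We will construct $x\in K$ such that
\begin{equation}\label{Eq:Phases}
\Tr(\beta_jx)\text{ is within $\theta$ of }J_{\omega_j}\text{ modulo $\Z$, for every }j\in\Z.
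\end{equation}

The real linear functional $\lambda_j(w):=\Tr(\beta_j\cdot(w,0))$ on $K_1$ has operator norm $\Lambda_j:=d_1|\beta_j|_1$. For $j\geq0$, successively choose $w_j\in K_1$ so that $\lambda_j(w_j)$ is congruent to the midpoint of $J_{\omega_j}$ and $|w_{j+1}-w_j|\leq1/(2\Lambda_{j+1})$. The closed balls with centers $w_j$ and radii $1/(14\Lambda_j)$ are nested, because
\[
\frac1{2\Lambda_{j+1}}+\frac1{14\Lambda_{j+1}}=\frac{8}{14\Lambda_{j+1}}\leq\frac1{14\Lambda_j}.
\]
If $w$ is their common point, then $z:=(w,0)$ has $\Tr(\beta_jz)\in J_{\omega_j}$ for all $j\geq0$.

By compactness, there are $0\leq a<b$ with $u^{ka}z$ and $u^{kb}z$ as close as we like modulo $A$. Apply Lemma \ref{Lemma:Closing} to the unit $u$ and the sequence of period $n:=k(b-a)$ given by $z_i:=u^{ka+i}z$ for $0\leq i<n$. We get $x\in K$ such that each $u^ix$ is as close as we like to $z_i+A$. For $0\leq j<s$ and $i\in\Z$, the number $\Tr(\beta_{j+si}x)=\Tr(\beta_ju^ix)$ is then close to $\Tr(\beta_jz_i)$ modulo $\Z$. The latter lies in $J_{\omega_{j+si}}$, since $\omega$ has period $sk$ and $k\mid n$. This gives \eqref{Eq:Phases}.

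The $\theta$-neighborhoods of the two arcs are disjoint, so the class of $x$ determines $\omega$. Thus we have found infinitely many classes. It remains to bound $m(x)$.

Put $c:=\frac13-\theta$, and let $y\in x+A$. By \eqref{Eq:Phases} we have $y\neq0$ and
\[
c\leq|\Tr(\beta_jy)|\leq d_1|\beta_j|_1|y|_1+d_2|\beta_j|_2|y|_2\quad\text{for all }j.
\]
Choose $j$ with $d_1|\beta_j|_1|y|_1\leq c/2<d_1|\beta_{j+1}|_1|y|_1$. Then $d_2|\beta_j|_2|y|_2\geq c/2$, so \eqref{Eq:Lacunary} yields
\[
N(y)\geq\Bigl(\frac{c}{16d_1}\Bigr)^{d_1}\Bigl(\frac{c}{2d_2}\Bigr)^{d_2}\sqrt{|D|}.
\]
Letting $\theta\to0$ finishes the proof.
\end{proof}

\section{Main results}\label{Section:Main}

The first two lemmas of this section apply to both number fields and function fields.

\begin{lemma}\label{Lemma:Coprime}
Let $v$ be a unit in a commutative ring. Each maximal ideal contains $\Phi_{\ell}(v)$ for at most one prime number $\ell$.
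\end{lemma}
\begin{proof}
Suppose that $\Phi_{\ell}(v)$ vanishes in the residue field. If $v=1$ there, then $\ell$ is the characteristic. If not, then $\ell$ is the multiplicative order of $v$.
\end{proof}

We isolate the property that rules out weighted norms:
\begin{itemize}
\item[($*$)] For each $\xi\in K$ there is a unit $v$ of infinite order such that, for all sufficiently large prime numbers $\ell$, some $x\in\xi+\Phi_{\ell}(v)^{-1}A$ has $m(x)\geq1$.
\end{itemize}

\begin{lemma}\label{Lemma:Obstruction}
Assume \textup{($*$)}. Let $\varphi$ be a function as in Definition \ref{Def:Weighted} that is a Euclidean norm and lowers only finitely many primes. Then there is $c>0$ such that, for all large $X$, it raises at least $c\log X/\log\log X$ primes of norm at most $X$. In particular, no weighted norm on $A$ is Euclidean.
\end{lemma}
\begin{proof}
Being Euclidean, $A$ is a PID. Let $d$ generate the product of the lowered primes, and apply ($*$) with $\xi=1/d$. Let $\ell$ be a large prime number, so that $\Phi_{\ell}(v)$ is coprime to $d$ by Lemma \ref{Lemma:Coprime}. Write the resulting element $x$ in lowest terms as $a/b$. Then
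\[
d\mid b\qquad\text{and}\qquad b\mid d\,\Phi_{\ell}(v).
\]
Since $m(x)\geq1$ we have $b\nmid a$, so some $r=a-qb$ satisfies $\varphi(r)<\varphi(b)$. As $r$ is coprime to $b$, no lowered prime divides $r$. Therefore
\[
\varphi(b)>\varphi(r)\geq N(r)\geq N(b),
\]
where the last inequality comes from $m(x)\geq1$. It follows that some raised prime divides $b$, and this prime must divide $\Phi_{\ell}(v)$.

By Lemma \ref{Lemma:Coprime}, different values of $\ell$ give different raised primes. Also $N(\Phi_{\ell}(v))\leq B^{\ell}$ for a constant $B>1$. Counting the prime numbers $\ell\leq\log X/\log B$ gives the stated bound.
\end{proof}

Combining Theorem \ref{Thm:Poles} with Lemma \ref{Lemma:Obstruction}, we obtain the following criterion.

\begin{thm}\label{Thm:Criterion}
Let $K$ be a number field of unit rank one that is not a CM field. If $L(K)>1$, then \textup{($*$)} holds, and $A$ is not Euclidean for any weighted norm.
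\end{thm}

So weights can only be of use when, for each $t>1$, the absolute norm fails by the factor $t$ on just finitely many classes.

\begin{proof}[Proof of Theorem \ref{Thm:Main}\textup{(1)}]
Suppose that $A$ is Euclidean for a weighted norm. If $K$ is not a CM field, then Theorem \ref{Thm:Criterion} and Proposition \ref{Prop:Davenport} give
\[
\sqrt{|D|}\leq(48d_1)^{d_1}(6d_2)^{d_2}.
\]
The right side is $288$ for quadratic fields, and only finitely many fields have bounded discriminant. If $K$ is a CM field, we use the fact that only finitely many CM fields of a given degree have class number one \cite{Sta}.
\end{proof}

For the rest of this section, let $K=\Q(\sqrt{53})$ and $\varepsilon=(7+\sqrt{53})/2$. Thus $\varepsilon^2=7\varepsilon+1$ and $A=\Z[\varepsilon]$.

\begin{prop}\label{Prop:53}
We have $L(\Q(\sqrt{53}))\geq 28/25$.
\end{prop}
\begin{proof}
For $y\in K$, put $\theta_j(y):=\Tr(\varepsilon^jy/\sqrt{53})$, so that $\theta_{j+1}=7\theta_j+\theta_{j-1}$. If $y=a+b\varepsilon$, then $(\theta_{-1},\theta_0,\theta_1)=(a,b,a+7b)$. Hence $(\theta_0,\theta_1)$ identifies $K$ with $\Q^2$ and $A$ with $\Z^2$. Applying the formula $N(y)=|a^2+7ab-b^2|$ to $\varepsilon^jy$, we find
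\[
N(y)=|\theta_{j+1}\theta_{j-1}-\theta_j^2|\quad\text{for every }j.
\]

Let $(s_j)$ be any periodic sequence of signs. The equations
\[
e_{j+1}-7e_j-e_{j-1}=s_j/2
\]
have a rational solution of the same period, with $|e_j|\leq1/10$. Indeed, for any periodic sequence $(e_j)$, the largest absolute value of the left side is at least $5\max|e_j|$. This gives both the bound and the invertibility of the linear system.

The numbers $\frac12+e_j$ satisfy the recurrence for $\theta_j$ modulo $\Z$. So there is $x\in K$ with $\theta_j(x)\equiv\frac12+e_j\pmod\Z$ for all $j$. The class of $x$ determines the signs, so we get infinitely many classes.

Let $y\in x+A$. Then $|\theta_j(y)|\geq2/5$ for all $j$. Since $y\neq0$, we have $|\theta_j(y)|\to\infty$ as $j\to\pm\infty$. Choose $j$ minimizing $\mu:=|\theta_j(y)|$.

If $\theta_{j+1}$ and $\theta_{j-1}$ have opposite signs, then their absolute values are at least $\mu$ and sum to $7\mu$, so $N(y)\geq6\mu^2+\mu^2$. If they have the same sign, then their absolute values are at least $\mu$ and differ by $7\mu$, so $N(y)\geq8\mu^2-\mu^2$. In both cases $N(y)\geq7\mu^2\geq28/25$.
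\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}\textup{(2)}]
By Proposition \ref{Prop:53} and Theorem \ref{Thm:Criterion}, no weighted norm is Euclidean.

That $A$ is Euclidean is known, but it is quick to check by the method of Harper \cite{Har}. We use the following case of the criterion of Harper and Murty \cite{HM}, with admissibility tested as in \cite{CM}. A real quadratic PID is Euclidean if it has two distinct unramified primes $\p_1,\p_2$ of odd prime norm such that the units map onto the unit group of $A/\p_1^2\p_2^2$.

The ring $A$ is a PID, since the Minkowski bound is less than $4$, and $2$ and $3$ are inert. The polynomial $T^2-7T-1$ has the root $79$ modulo $11^2$ and the root $173$ modulo $47^2$. These roots give primes $\p_1,\p_2$ with
\[
A/\p_1^2\p_2^2\cong\Z/11^2\times\Z/47^2,\qquad\varepsilon\mapsto(79,173).
\]
We have $79\equiv2\pmod{11}$ and $79^{10}\equiv78\pmod{11^2}$, so $79$ has order $110$. We also have $173^{23}\equiv95=1+2\cdot47\pmod{47^2}$, so $173$ has order $23\cdot47$. Thus $\varepsilon$ generates a subgroup of index two. That subgroup does not contain $-1$, because its second components have odd order. So the units map onto the whole group.
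\end{proof}

\section{Function fields}\label{Section:Function}

Here linear algebra takes the place of the closing lemma, and nothing is lost in the constant. Let $P$ and $Q$ be the two places in Theorem \ref{Thm:Function}, with degrees $d_P$ and $d_Q$, and let $g$ be the genus. For $y\neq0$, the product formula gives
\[
N(y)=q^{-d_Pv_P(y)-d_Qv_Q(y)}.
\]

Let $\Omega$ be the $A$-module of differentials that are regular outside $P$ and $Q$. For $y\in K$ and $\omega\in\Omega$, put
\[
\langle y,\omega\rangle:=\Res_P(y\omega)+\Res_Q(y\omega)\in\F_q,
\]
where residues are traced down to $\F_q$. By the residue theorem this vanishes for $y\in A$. By local duality, it gives a perfect pairing between $\Phi^{-1}A/A$ and $\Omega/\Phi\Omega$ for every nonzero $\Phi\in A$.

\begin{prop}\label{Prop:FunctionStar}
If $g\geq1$ and $q\geq3$, then \textup{($*$)} holds.
\end{prop}
\begin{proof}
For $a\in\Z$, let $b(a)$ be the least integer with $ad_P+b(a)d_Q\geq1$. The function $b$ is nonincreasing. By Riemann--Roch and $g\geq1$, some nonzero $\omega\in\Omega$ has $v_P(\omega)\geq-a$ and $v_Q(\omega)\geq-b(a)$. So, given a nonzero $\omega_{j+1}\in\Omega$, we can find a nonzero $\omega_j\in\Omega$ with
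\begin{equation}\label{Eq:Differentials}
a_j<a_{j+1},\qquad v_Q(\omega_j)\geq-b(a_{j+1}-1),\qquad\text{where }a_i:=-v_P(\omega_i).
\end{equation}
Iterate this downward. Away from $P$ and $Q$, the divisors of the new terms are effective and have degree at most $2g-2+d_Q$. Hence two terms differ by a unit factor. Conditions \eqref{Eq:Differentials} are preserved when both terms are multiplied by the same unit. As before, we obtain a sequence $(\omega_j)_{j\in\Z}$ that satisfies \eqref{Eq:Differentials} and has $\omega_{j+s}=u\omega_j$, for some $s\geq1$ and some nonconstant unit $u$.

Suppose that $y\neq0$ and $N(y)<1$. With $a:=v_P(y)$ we have $v_Q(y)\geq b(a)$. If $a_j\leq a<a_{j+1}$, then $y\omega_j$ is regular at both $P$ and $Q$, so $\langle y,\omega_j\rangle=0$. This shows that
\begin{equation}\label{Eq:Nonvanishing}
m(x)\geq1\quad\text{whenever}\quad\langle x,\omega_j\rangle\neq0\text{ for all }j.
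\end{equation}

The $\omega_j$ are linearly independent over $\F_q$, since they have distinct orders at $P$. Their span $W$ is a module over $\F_q[u,u^{-1}]$, and $\Omega$ is finitely generated over this ring. Let $h\neq0$ in $\F_q[u,u^{-1}]$ annihilate the torsion submodule of $\Omega/W$.

Given $\xi\in K$, choose $v:=u^e$, with $e\geq1$, so that $(v-1)\xi\in A$. The sequence $\xi_j:=\langle\xi,\omega_j\rangle$ then has period $se$. Let $\ell$ be a large prime number, and put $\Phi:=\Phi_{\ell}(v)$. By Lemma \ref{Lemma:Coprime}, the elements $\Phi$ and $h$ are coprime in $\F_q[u,u^{-1}]$. Hence $W\cap\Phi\Omega=\Phi W$.

As $q\geq3$, every element of $\F_q$ is a sum of $\ell$ nonzero elements. So there is a sequence $(c_j)$ in $\F_q-\{0\}$, of period $se\ell$, with
\[
\sum_{i=0}^{\ell-1}c_{j+sei}=\ell\xi_j\quad\text{for all }j.
\]
The linear functional $\omega_j\mapsto c_j-\xi_j$ on $W$ vanishes on $\Phi W$. Since $W/\Phi W$ embeds in $\Omega/\Phi\Omega$, this functional is given by pairing with some $y\in\Phi^{-1}A$. Then $x:=\xi+y$ has $\langle x,\omega_j\rangle=c_j\neq0$ for all $j$, and \eqref{Eq:Nonvanishing} applies.
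\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Function}]
If $g\geq1$, combine Proposition \ref{Prop:FunctionStar} with Lemma \ref{Lemma:Obstruction}.

The case $g=0$ is classical. Since $A$ is a PID and $K$ has a divisor of degree one, there are integers $a,b$ with $ad_P+bd_Q=1$. Divisors of degree $-1$ are nonspecial in genus zero. So for each $x\in K$, some $\gamma\in A$ has $v_P(x-\gamma)\geq a$ and $v_Q(x-\gamma)\geq b$. Thus $N$ itself is a Euclidean norm.
\end{proof}

\section{Growth considerations}\label{Section:Growth}

We return to number fields, and now take the weights in $\R_{>0}$. A weighted norm $f$ then extends multiplicatively to $K$, with $f(0)=0$, and has the Euclidean minimum
\[
M(f):=\sup_{x\in K}\ \inf_{\gamma\in A}f(x-\gamma).
\]
If $f$ is a Euclidean norm, then $M(f)\leq1$. The next result makes Theorem \ref{Thm:Criterion} quantitative. It also shows that a real weighted Euclidean norm can only raise primes, even in the finitely many fields where such a norm may exist.

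\begin{thm}\label{Thm:Minimum}
Let $K$ be a number field of unit rank one that is not a CM field, and let $f$ be a real-valued weighted norm. Then $M(f)\geq L(K)$. If $f$ lowers some prime, then $M(f)=\infty$.
\end{thm}
\begin{proof}
By Proposition \ref{Prop:Davenport} we have $L(K)>0$. Let $0<t<L(K)$, let $k\geq1$, and let $T$ be the set of lowered primes. Choose $\xi\in K$ with valuation $-k$ at each prime of $T$ and with no other poles. Apply Theorem \ref{Thm:Poles}, taking $\ell$ to be a prime number so large that no raised or lowered prime divides $\Phi_{\ell}(v)$.

Let $x$ be the resulting element. Each $y\in x+A$ has valuation $-k$ at the primes of $T$, and nonnegative valuation at the raised primes. Hence
\[
f(y)=N(y)\prod_{\p}\Bigl(\frac{f(\p)}{N(\p)}\Bigr)^{v_{\p}(y)}\geq t\prod_{\p\in T}\Bigl(\frac{N(\p)}{f(\p)}\Bigr)^k.
\]
Both claims follow, since $t$ and $k$ were arbitrary.
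\end{proof}

One might hope to avoid the obstruction by giving up multiplicativity and keeping only the rate of growth. This does not work either. In particular, the following theorem applies to $\Q(\sqrt{53})$ and to every real quadratic field with $D>288^2$.

\begin{thm}
Let $K$ be as in Theorem \ref{Thm:Minimum}, with $L(K)>1$. Let $f$ be a real-valued weighted norm whose weights all exceed $1$. Then no Euclidean norm $\varphi\colon A-\{0\}\to\R_{>0}$, multiplicative or not, satisfies
\[
\frac{\log\varphi(a)}{\log f(a)}\longrightarrow1\qquad\text{as }N(a)\to\infty.
\]
\end{thm}
\begin{proof}
By Theorem \ref{Thm:Minimum}, there are $t>1$ and $a,b\in A$, with $b\neq0$, such that $f(r)\geq tf(b)$ for all $r\equiv a\pmod b$. In particular $b\nmid a$, so $f(b)>1$.

For any $c\neq0$, dividing $ac$ by $bc$ gives some $r\equiv a\pmod b$ with $\varphi(rc)<\varphi(bc)$. Starting from $b^k$, use this to replace the $k$ factors one at a time. We obtain $\rho_k=r_1\cdots r_k$ with
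\[
\varphi(\rho_k)<\varphi(b^k)\qquad\text{and}\qquad f(\rho_k)\geq t^kf(b)^k.
\]
The absolute norms of $\rho_k$ and $b^k$ tend to infinity with $k$. If the stated limit held, then taking logarithms and dividing by $k$ would give $\log t+\log f(b)\leq\log f(b)$, which is false.
\end{proof}

The restriction on the unit rank is essential to our method. For fields of unit rank at least two that are not CM fields, Cerri \cite{Cer} showed that $m(x)\geq t$ holds for only finitely many classes, for each $t>0$. So the obstruction found here is absent, and we do not know whether every such Euclidean field has a weighted Euclidean norm.

\end{document}
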